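\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\OO{{\mathcal O}}
\def\DD{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\mm{{\mathfrak m}}
\def\aa{{\mathfrak a}}
\def\loc{{\rm loc}}
\def\reg{{\rm reg}}
\def\ord{{\rm ord}}
\def\lct{{\rm lct}}
\def\Log{{\rm Log}}

\title[Fundamental groups and positive log discrepancies]{Every finitely presented group is the local fundamental group of a singularity with positive log discrepancies}
\author{Claude}
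\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Braun, the local fundamental group of a normal singularity is finite if there is one boundary for which all divisors have positive log discrepancy. We show that no restriction on the group remains once the boundary may depend on the divisor. Every finitely presented group is the local fundamental group of an eight-dimensional algebraic singularity all of whose log discrepancies, in the sense of de Fernex and Hacon, are positive. The singularities are built from arithmetic hyperbolic lattices. A Galois conjugate of the lattice supplies the lower bound for the log discrepancies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section*{Introduction}

All varieties in this paper are complex. A \emph{boundary} on a normal variety $X$ is an effective $\QQ$-divisor $\Delta$ such that $K_X+\Delta$ is $\QQ$-Cartier. For a prime divisor $F$ over $X$, let $a(F,X,\Delta)$ be its log discrepancy. De Fernex and Hacon~\cite{dFH} attach a log discrepancy to $X$ itself, whether or not $K_X$ is $\QQ$-Cartier:
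$$
A_X(F):=\sup_\Delta\, a(F,X,\Delta).
$$
Here $\Delta$ runs through the boundaries defined near the generic point of the center of $F$. We say that $X$ has \emph{positive log discrepancies} if $A_X(F)>0$ for every $F$. It is of \emph{klt type} if a single boundary gives $a(F,X,\Delta)>0$ for every $F$. The two conditions differ only in the order of the quantifiers. For $\QQ$-Gorenstein $X$, both mean that $X$ is klt.

Let $B$ be a small conical neighbourhood of $x\in X$. The \emph{local} fundamental group is $\pi_1^\loc(X,x)=\pi_1(B\setminus x)$, and the \emph{regional} one is $\pi_1^\reg(X,x)=\pi_1(B_{\rm sm})$. Confirming a conjecture of Koll\'ar, Braun~\cite[Thm.~1]{Braun} proved that both are finite when $X$ is of klt type. It is natural to ask how much of this comes from the positivity of the numbers $A_X(F)$. Our first theorem says that positivity alone imposes no condition.

\begin{introthm}
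\label{thm:all}
Let $G$ be a finitely presented group. There is a normal algebraic variety $X$ of dimension $8$ with positive log discrepancies, and a point $x\in X$, such that $X\setminus x$ has only quotient singularities and
$$
\pi_1^\loc(X,x)\cong G.
$$
\end{introthm}

We deduce it from a construction for arithmetic lattices. Let $K\subset\RR$ be a totally real number field of degree $d\geq2$, and let $k\geq2$. Let $q$ be a quadratic form on $K^{k+1}$ of signature $(k,1)$ whose other Galois conjugates are positive definite. Let $\HH^k$ be one sheet of $\{q=-1\}\subset\RR^{k+1}$. We call a subgroup $\Gamma\subset O(q,K)$ \emph{admissible} if it preserves $\HH^k$, preserves a $\ZZ$-lattice of full rank in $K^{k+1}$, and $\HH^k/\Gamma$ is compact. Torsion is allowed.

\begin{introthm}
\label{thm:lattice}
Let $\Gamma$ be admissible. There is a normal algebraic singularity $x\in X$ of dimension $d(k+1)$ with the following properties.
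\begin{enumerate}
\item $X\setminus x$ has quotient singularities. It is smooth if $\Gamma$ is torsion free.
\item $\pi_1^\reg(X,x)\cong\Gamma$ and $\pi_1^\loc(X,x)\cong\pi_1(\HH^k/\Gamma)$, the fundamental group of the underlying topological space.
\item $X$ has positive log discrepancies. More precisely, there is $c>0$ such that every prime divisor $F$ with center $x$ satisfies
$$
A_X(F)\geq c\cdot\ord_F(\mm_x)^{-1/(d-1)}.
$$
\item $X$ has rational singularities if and only if $H^i(\HH^k/\Gamma,\QQ)=0$ for all $i>0$.
\end{enumerate}
\end{introthm}

We now recall the closest earlier results, and then turn to consequences and to the idea of the proof.

\subsection*{Fundamental groups of links}
For klt singularities, Xu~\cite{XuFin} had proven finiteness of the \'etale local fundamental group before~\cite{Braun}. At the other extreme, Kapovich and Koll\'ar~\cite{KK} realized every finitely presented group on an isolated threefold singularity, with no control of the discrepancies. Log canonical singularities with large fundamental groups were found by Koll\'ar~\cite{KollarEx} and by Figueroa and Moraga~\cite{FM}. Those are $\QQ$-Gorenstein, so each of them has a divisor of log discrepancy zero.

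\subsection*{Singularities that are not $\QQ$-Gorenstein}
The function $A_X$ was developed further by Boucksom, de Fernex and Favre~\cite{BdFF}. Urbinati~\cite{Urb} showed that discrepancies can be irrational in this generality. There is a second log discrepancy in~\cite{dFH}, obtained from the opposite pullback of $K_X$. It is at least $A_X$, so it is positive in our examples too.

\subsection*{Consequences and limitations}
A \emph{uniform} positive lower bound does restore finiteness. The next statement is a local form of a criterion of Choi and Park~\cite{CP}. We claim no originality for it, and include a short proof based on a theorem of Xu.

\begin{introprop}
\label{prop:uniform}
Let $X$ be a normal affine variety with $\inf_F A_X(F)>0$. Then $X$ is of klt type. Hence its local and regional fundamental groups are finite.
\end{introprop}

By Theorem~\ref{thm:lattice}, the uniform bound cannot be relaxed by any power of $\ord_F(\mm_x)$. Assuming rational singularities does not restore finiteness of the regional group either.

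\begin{introcor}
\label{cor}
\begin{enumerate}
\item For every $\delta>0$ there are an isolated normal singularity $x\in X$ and $c>0$, such that $\pi_1^\loc(X,x)$ is the fundamental group of a closed hyperbolic surface and $A_X(F)\geq c\cdot\ord_F(\mm_x)^{-\delta}$ for all $F$ with center $x$.
\item There is a rational singularity of dimension $8$ with positive log discrepancies whose regional fundamental group is infinite.
\end{enumerate}
\end{introcor}

These results mark the limits of Braun's theorem. They do not strengthen it, and they say nothing new about klt singularities. We do not know whether the singularity in Theorem~\ref{thm:all} can be chosen to be isolated.

\subsection*{The proof of Theorems~\ref{thm:all} and~\ref{thm:lattice}}
We start from the toric construction of cusps, in the form given by Tsuchihashi~\cite{Tsu}. A group acting on a lattice $N$ and on a convex cone in $N_\RR$ produces a singularity, and the lattice points of the cone give divisors of log discrepancy zero.

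For us, $N_\RR=W\oplus W'$. The summand $W$ contains the cone $\Omega$ over $\HH^k$, and $\Gamma$ acts on $W'$ by isometries. We thicken $\Omega$ in the directions of $W'$ to a cone $\sigma$ with rational faces. The rays of $\sigma$ become divisors on $X$, and these kill the fundamental group of the torus. Poincar\'e series with poles along them show that the divisor given by a lattice point $(w,w')$ has log discrepancy at least a constant times $|w'|$. This bound vanishes only on $\Omega$, and \emph{$\Omega$ contains no lattice point}.

A sieve argument lets us choose $\sigma$ with smooth faces. Then $X$ is a finite quotient of an isolated singularity, and is therefore algebraic. Theorem~\ref{thm:all} follows by using the telescopic action of Panov and Petrunin~\cite{PP}. The idea of applying that action in algebraic geometry is due to Kapovich~\cite{Kap}.

\subsection*{Structure of the paper}
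Part~\ref{part:cone} is convex geometry and ends with the construction of $\sigma$. In Part~\ref{part:sing} we build the singularity, determine its topology, and estimate its log discrepancies. The statements above are proven in Section~\ref{sec:proofs}.

\tableofcontents

\part{The cone}
\label{part:cone}

\section{Admissible groups}

Fix an admissible group $\Gamma$ and an invariant lattice $N\subset K^{k+1}$ of rank $n=d(k+1)$. The real places of $K$ give an invariant decomposition
$$
N_\RR=W\oplus W',
$$
where $W=\RR^{k+1}$ belongs to the given embedding. The conjugates of $q$ add up to an invariant Euclidean norm $|\cdot|$ on $W'$. We write vectors as $v=(w,w')$ and linear forms as $m=(\xi,\xi')$. Auxiliary norms, which need not be invariant, are denoted by $\|\cdot\|$.

Put $\Omega:=\RR_{>0}\HH^k$ and $\DD:=\Omega\times W'$. The function $\psi:=\sqrt{-q}$ on $\Omega$ is invariant, concave, and homogeneous of degree one. The group $\Gamma$ is discrete in ${\rm GL}(N_\RR)$ and acts isometrically on $W'$. So it acts properly on $\HH^k$, and hence on the set of rays in $\DD$.

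Let $\Omega^*$ be the open dual cone of $\Omega$. We use two elementary facts about it.
\begin{itemize}
\item A linear form with positive infimum on $\HH^k$ lies in $\Omega^*$.
\item We have $\xi(w)\geq c\|\xi\|\|w\|$ for $\xi\in\Omega^*$ and $w\in\Omega$, with $c>0$ uniform as long as one of $\xi$ and $w$ stays in a compact set of rays.
\end{itemize}

\begin{lemma}
\label{le:arith}
\begin{enumerate}
\item For $1\neq\gamma\in\Gamma$, the endomorphism $\gamma-1$ of $N$ has rank at least $2$.
\item There is $c_0>0$ such that $\psi(w)\,|w'|^{d-1}\geq c_0$ for all $(w,w')\in N\cap\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\gamma-1$ is $K$-linear, so its rank over $\QQ$ is a positive multiple of $d$. The values of $q$ on $N$ lie in a fractional ideal of $K$. For $v\in N\cap\DD$ we have $q(v)\neq0$, so $|{\rm Norm}_{K/\QQ}\,q(v)|$ is bounded below by a positive constant. It is also at most $\psi(w)^2|w'|^{2(d-1)}$.
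\end{proof}

\section{Convex hulls of orbits}

\begin{definition}
A $\Gamma$-invariant subset $V\subset\DD$ with finitely many orbits is \emph{wide} if the convex cone $\sigma(V)$ generated by $V$ contains $\Omega\times0$ in its interior. A \emph{face} of $\sigma(V)$ is a nonzero intersection of $\sigma(V)$ with a supporting hyperplane. A \emph{perturbation} of $V$ moves one representative of each orbit within the fixed space of its stabilizer, and moves the rest of the orbit equivariantly.
\end{definition}

Choose a compact set $Q\subset\HH^k$ with $\Gamma Q=\HH^k$. Then $V$ is wide if and only if some finite subset of $V$ generates a cone with $Q\times0$ in its interior. Hence there are wide subsets of $N$, and small perturbations of wide sets are wide. For a wide set and $\sigma=\sigma(V)$, there are $\varepsilon,C>0$ with
\begin{equation}
\label{eq:sandwich}
\{v\in\DD:|w'|\leq\varepsilon\psi(w)\}\subset\sigma\setminus0\subset\{v\in\DD:|w'|\leq C\psi(w)\}.
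\end{equation}
The first inclusion follows from compactness of $Q$. For the second, the set on the right is a convex cone, and it contains $V$ for large $C$.

\begin{lemma}
\label{le:hull}
Let $V$ be wide and $\sigma=\sigma(V)$.
\begin{enumerate}
\item Each face is generated by a finite subset of $V$. The faces cover the boundary of $\sigma$ in $\DD$, so $\sigma\setminus0$ is closed in $\DD$. A linear form $(\xi,\xi')$ that supports $\sigma$ along a face has $\xi\in\Omega^*$.
\item For $v_0\in V$ there is a finite subset $V'\subset V$ containing $v_0$ with the following property. Every nonzero linear form that is nonnegative on $V'$ and vanishes at $v_0$ is positive on $V\setminus V'$. This remains true after any small perturbation of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $W'$-components of the points of $V$ are bounded, and their $W$-components tend to infinity. So if $m$ ranges over a compact set of forms with $\xi\in\Omega^*$, then
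\begin{equation}
\label{eq:far}
m(u)\geq c\|u\|\quad\text{for all $u\in V$ outside a fixed finite set},
\end{equation}
with $c>0$. This is uniform under small perturbations of $V$.

Let $v\in\DD$ be a boundary point of $\sigma$, and let $m\neq0$ support $\sigma$ at $v$. By~\eqref{eq:sandwich} we have $\xi\geq\varepsilon|\xi'|\psi$ on $\Omega$. If $\xi'=0$, then $m$ is positive on $\DD$, which is impossible. Hence $\xi\in\Omega^*$. By~\eqref{eq:far}, the set $V\cap\ker m$ is finite, and $m(u)\geq c'\|u\|$ for all other $u\in V$. Write $v$ as a limit of nonnegative combinations of points of $V$. In these combinations, the part coming from $V\setminus\ker m$ tends to zero. So $v$ lies in the cone generated by $V\cap\ker m$. This proves (1).

For a finite subset $V'$, let $S(V')$ be the set of forms of norm one that are nonnegative on $V'$ and vanish at $v_0$. These compact sets decrease as $V'$ grows. By (1), their intersection lies in the open set $\{\xi\in\Omega^*\}$. So for large $V'$, the set $S(V')$ has a compact neighbourhood inside $\{\xi\in\Omega^*\}$. This neighbourhood also contains $S(V')$ after a small perturbation. Apply~\eqref{eq:far} to it, and add the finite exceptional set to $V'$.
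\end{proof}

By (2), the faces through $v_0$ are faces of a polyhedral cone with a fixed finite set of generators, also after perturbation. So the faces form a fan, which has finitely many $\Gamma$-orbits and is locally finite in $\DD$. Each face lies in a facet, that is, in a face of dimension $n-1$. Every point of $\sigma$ lies on a segment parallel to $W'$ with ends in the boundary. Hence $\sigma$ is generated by its one-dimensional faces, and we may take $V$ to consist of one generator of each of them. With this choice, two familiar facts about polytopes carry over.

\begin{lemma}
\label{le:pull}
\begin{enumerate}
\item If all faces are simplicial, then small perturbations of $V$ do not change the complex of faces.
\item Let $\tau$ be a face of dimension at least two, such that no face contains two distinct translates of $\tau$. Then the stellar subdivision at all translates of $\tau$ is equivariantly isomorphic to the complex of faces of a wide set.
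\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:hull}(2), both statements can be checked on finitely many polyhedral cones. There (1) is the stability of simplicial faces. For (2), let $b$ be the sum of the generators of $\tau$. The stabilizer of $\tau$ is finite, so it fixes an interior point $z$ of $\sigma$. Add the orbit of $b$ to $V$, and perturb $b$ to $b-tz$ for small $t>0$. On each old face at most one point is moved, and it is moved outwards. So that face is either unchanged or is replaced by its stellar subdivision at this point.
\end{proof}

\section{A cone with smooth faces}

A cone is \emph{smooth} if it is generated by part of a basis of $N$.

\begin{proposition}
\label{prop:cone}
After replacing $N$ by an invariant sublattice of finite index, there is a wide set $V\subset N$ such that all faces of $\sigma(V)$ are smooth and the primitive generators of the one-dimensional faces generate $N$.
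\end{proposition}

\begin{proof}
\emph{Step 1: a smooth fan.} Start with a wide subset of $N$ and its fan of faces. Take the barycentric subdivision. That is, subdivide the faces at the sums of their primitive generators, in order of decreasing dimension. Label each ray by the dimension of the face it comes from. Then $\Gamma$ preserves labels, and the rays of any cone have distinct labels. Consequently:
\begin{equation}
\label{eq:regular}
\text{if $v$ and $\gamma v$ lie in a common cone, then $\gamma v=v$.}
\end{equation}
This property passes to subdivisions. So the usual toric resolution by stellar subdivisions~\cite[Sec.~2.6]{Fulton} can be performed one orbit at a time. It terminates because there are finitely many orbits of cones.

Finally take the barycentric subdivision once more. The result is a smooth invariant fan $\Sigma_1$. For a ray $a$ of $\Sigma_1$, let $u_a$ be its primitive generator and $\Gamma_a$ its stabilizer. The rays of a cone of $\Sigma_1$ correspond to a chain of cones of the preceding fan. By~\eqref{eq:regular}, their stabilizers are totally ordered by inclusion.

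\emph{Step 2: a convex realization.} Each subdivision in Step 1 satisfies the hypothesis of Lemma~\ref{le:pull}(2). So there is an equivariant family of real vectors $p_a$, forming a wide set whose complex of faces is isomorphic to $\Sigma_1$. By Lemma~\ref{le:pull}(1), the same holds for any equivariant family $v_a$ whose directions are close enough to those of the $p_a$ on a set of orbit representatives. It remains to choose such $v_a$ in $N$ so that the faces are smooth.

\emph{Step 3: a sieve.} Let $\kappa$ bound the number of cones containing a given ray, and let $P$ be the product of the primes up to $\kappa$. Choose representatives $a_1,\dots,a_J$ of the orbits of rays, with $|\Gamma_{a_j}|$ non-increasing. We choose the $v_{a_j}$ one at a time, extending equivariantly, subject to two conditions:
\begin{itemize}
\item $v_{a_j}\equiv u_{a_j}$ modulo $PN$;
\item for each cone, the vectors chosen so far for its rays are part of a basis of $N$.
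\end{itemize}

Let $N_j\subset N$ be the primitive sublattice fixed by $\Gamma_{a_j}$, and let $\tau$ be a cone containing $a_j$. By~\eqref{eq:regular}, no other ray of $\tau$ lies in the orbit of $a_j$. The rays of $\tau$ treated earlier have stabilizers containing $\Gamma_{a_j}$. So their vectors span a primitive sublattice $L_\tau\subset N_j$.

We claim that $N_j/L_\tau$ has rank at least two. The vectors $p_a$ of these earlier rays, together with $p_{a_j}$, are linearly independent in $N_j\otimes\RR$. They lie in a supporting hyperplane. But $N_j\otimes\RR$ also contains an interior point of the cone, obtained by averaging over $\Gamma_{a_j}$. The claim follows.

We need a vector $v\in u_{a_j}+PN_j$, in a prescribed open cone, whose image in $N_j/L_\tau$ is primitive for each $\tau$ containing $a_j$. No prime $p\mid P$ divides this image, because the $u_a$ of the rays of $\tau$ are linearly independent modulo $p$. By the standard count of primitive lattice points in rank at least two, the vectors whose image is divisible by some prime $p\nmid P$ have relative density at most
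$$
\sum_{p>\kappa}p^{-2}<1/\kappa.
$$
There are at most $\kappa$ cones $\tau$, so a suitable $v$ exists.

At the end, replace $N$ by the sublattice generated by all $v_a$. The faces stay smooth.
\end{proof}

\part{The singularity}
\label{part:sing}

From now on $N$ and $\sigma=\sigma(V)$ are as in Proposition~\ref{prop:cone}. We write $v_a=(w_a,w_a')$ for the primitive generators of the one-dimensional faces. We keep the constants of~\eqref{eq:sandwich}. The set of rays in $\sigma$ is compact modulo $\Gamma$.

\section{Construction and algebraicity}
\label{sec:construction}

\subsection*{Two fans}
Let $\FF$ be the set of primitive integral linear forms that are nonnegative on $\sigma$ and define its facets. It consists of finitely many orbits, and $\xi\in\Omega^*$ for all $(\xi,\xi')\in\FF$. Thus
$$
\rho(v):=\min_{m\in\FF}m(v)
$$
is locally on $\DD$ a minimum of finitely many forms. The function $\rho$ is concave and invariant. It is positive exactly on the interior of $\sigma$, and it vanishes on the faces.

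For $m\in\FF$, let $\sigma_m:=\{v\in\sigma:m(v)=\rho(v)\}$. Both $\rho/\psi$ and $|w'|/\psi$ are bounded on $\sigma\setminus0$. Hence $\xi/\psi$ is bounded on $\sigma_m\setminus0$, so $\sigma_m$ lies over a compact subset of $\HH^k$. It is therefore a rational polyhedral cone. The $\sigma_m$ are the maximal cones of an invariant fan $\Sigma^\flat$ with support $\sigma$. This fan has finitely many orbits and contains the faces of $\sigma$.

Functorial toric resolution gives a smooth invariant subdivision $\Sigma$ of $\Sigma^\flat$ that leaves the faces of $\sigma$ unchanged. Since $\rho$ is linear on each cone, a cone all of whose rays lie in the boundary of $\sigma$ is a face of $\sigma$.

\subsection*{The quotient}
Let $T=N\otimes\CC^*$, and define $\Log\colon T\to N_\RR$ by $|\chi^m|=e^{-m\circ\Log}$. Let $T_\Sigma$ be the toric manifold of $\Sigma$, and put
$$
U:=(T_\Sigma\setminus T)\cup\Log^{-1}(\DD).
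$$
Near a point in the orbit of a nonzero cone $\tau$, the values of $\Log$ are sums of a bounded vector and a large vector of $\tau$. It follows that $U$ is open. It also follows that each $p\in U$ has a neighbourhood on whose torus part $\Log$ is bounded away from zero and takes values in a closed cone $C_p\subset\DD\cup0$. Since $\Gamma$ acts properly on the rays of $\DD$, it acts properly on $U$. The same statements hold for the corresponding open set $U^\flat\subset T_{\Sigma^\flat}$.

\begin{lemma}
\label{le:decay}
Let $m_0=(\xi_0,\xi_0')$ be an integral form with $\xi_0\in\Omega^*$. Each point of $U$ has a neighbourhood on which
$$
|\chi^m|\leq e^{-c\|m\|}
$$
for some $c>0$ and all but finitely many $m\in\Gamma m_0$.
\end{lemma}

\begin{proof}
On the orbit, $\xi\in\Omega^*$ and $|\xi'|$ is constant. On $C_p$, the norm $\|w\|$ is comparable to $\|v\|$. So there $m(v)\geq(c_1\|m\|-c_2)\|v\|$ with $c_1>0$. This gives the bound on the torus part, which is dense.
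\end{proof}

The group $\Gamma$ is finitely generated and linear. So we can choose a torsion free normal subgroup $\Gamma_0$ of finite index such that $D\cap\gamma D=\emptyset$ for every toric prime divisor $D$ of $T_\Sigma$ and every $1\neq\gamma\in\Gamma_0$. Put
$$
Y:=U/\Gamma_0,\qquad Y^\flat:=U^\flat/\Gamma_0,\qquad H:=\Gamma/\Gamma_0.
$$
The rays of $\Sigma$ in the interior of $\sigma$ define a compact connected simple normal crossing divisor $E\subset Y$. Its strata are complete toric varieties.

On $Y^\flat$, the characters $\chi^m$ with $m\in\FF$ generate an invertible ideal. It defines a compact Cartier divisor $E^\flat$, supported on the image of $E$. The maximal cones of $\Sigma^\flat$ are the domains of linearity of the concave function $\rho$. So $-E^\flat$ is ample on the normalization of each component of $E^\flat$, and hence on $E^\flat$. By Grauert's criterion~\cite{Grauert}, $E^\flat$ contracts to a normal point. We obtain a resolution
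$$
f\colon(Y,E)\to(\tilde X,\tilde x)
$$
of an isolated singularity, on which $H$ acts. Define $(X,x):=(\tilde X,\tilde x)/H$.

By Lemma~\ref{le:arith}(1), the fixed locus in $T$ of any $\gamma\neq1$ has codimension at least two. For the same reason, $\gamma$ cannot act trivially on a quotient $N/\ZZ v_a$, so it fixes no toric divisor pointwise. Thus $\tilde X\to X$ is \'etale in codimension one.

\begin{lemma}
\label{le:alg}
The germs $(\tilde X,\tilde x)$ and $(X,x)$ are algebraic.
\end{lemma}

\begin{proof}
For an isolated singularity this is a theorem of Artin~\cite[Thm.~3.8]{Artin69}. We repeat his argument equivariantly. It rests on the following finite determinacy statement, see~\cite{Artin69, Elkik}. Let a row $g$ of power series define a normal isolated singularity, and let the columns of a matrix $r$ generate the relations among its entries. If $g'$ and $r'$ agree with $g$ and $r$ to sufficiently high order and $g'r'=0$, then a formal automorphism tangent to the identity takes $(g')$ to $(g)$.

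Embed $\tilde X$ in a representation $\CC^e$ of $H$, and choose $g$ and $r$ equivariant. Modules of covariants are finite over the ring of invariants. So $gr=0$, for equivariant unknowns, is a finite system of polynomial equations over the local ring of $\CC^e/H$. Artin approximation gives equivariant algebraic power series $g'$ and $r'$ as above. They define an algebraic germ $\tilde X'$ with an $H$-action, and $\tilde X'$ is formally isomorphic to $\tilde X$.

We now have two actions of $H$ on the complete local ring of $\tilde X$, which agree on the cotangent space. The automorphisms acting trivially on the cotangent space form a pro-unipotent group. Its first cohomology for the finite group $H$ is trivial, so the two actions are conjugate. Hence $X$ is formally isomorphic to the algebraic germ $\tilde X'/H$. By~\cite[Cor.~1.6]{Artin68}, it is analytically isomorphic to it.
\end{proof}

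\section{The fundamental groups}

\begin{proposition}
\label{prop:pi}
We have $\pi_1^\reg(X,x)\cong\Gamma$ and $\pi_1^\loc(X,x)\cong\pi_1(\HH^k/\Gamma)$.
\end{proposition}

\begin{proof}
Consider the invariant function $h:=\sup_{m\in\FF}|\chi^m|$ on $U$. It is continuous by Lemma~\ref{le:decay}. On the torus part it equals $e^{-\rho\circ\Log}$. Its zero set is the preimage of $E$.

Let $0<t<1$. A torus point with $h<t$ has its logarithm in $\sigma$. So it lies in the closed unit polydisc of the chart of a maximal cone of $\Sigma$. The part of this polydisc where $|\chi^m|\leq t$ for all $m\in\FF$ is a compact subset of $U$. There are finitely many cones modulo $\Gamma$, so $\{h<t\}$ is relatively compact modulo $\Gamma$. Therefore the quotients by $\Gamma$ of the sets
$$
Z_t:=\{0<h<t\}
$$
form a basis of punctured neighbourhoods of $x$.

The manifold $Z_t$ is simply connected. Indeed, its torus part is the preimage under $\Log$ of the convex set $\{\rho>-\log t\}$, so it has fundamental group $N$. This group surjects onto $\pi_1(Z_t)$. The divisor of $v_a$ meets $Z_t$, and a small loop around it has class $v_a$. Since the $v_a$ generate $N$, the claim follows.

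The action of $\Gamma$ on $Z_t$ is free outside a subset of codimension at least two. The free locus is thus simply connected. By purity of the branch locus, it is the preimage of the smooth locus of $Z_t/\Gamma$. So that smooth locus has fundamental group $\Gamma$.

Armstrong's theorem~\cite{Arm} describes the quotient of a simply connected manifold by a properly acting discrete group. Its fundamental group is the quotient of the group by the subgroup generated by the elements with a fixed point. On $\HH^k$, these elements are exactly the torsion elements of $\Gamma$. The same holds on $Z_t$. Indeed, a torsion element fixes a vector $v$ with $\rho(v)>-\log t$, and hence fixes the positive real point of $T$ over $v$. Therefore $\pi_1(Z_t/\Gamma)\cong\pi_1(\HH^k/\Gamma)$.

These identifications are compatible with shrinking $t$. Interleaving the neighbourhoods with conical ones gives the proposition.
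\end{proof}

\section{Poincar\'e series and log discrepancies}

A nonzero local section $s$ of $\OO_X(-\ell K_X)$ defines a boundary $\Delta_s=\frac1\ell{\rm div}(s)$, and locally every boundary arises in this way. We have
$$
a(F,X,\Delta_s)=1-\tfrac1\ell\,\ord_F(s),
$$
where $s$ is viewed as a meromorphic pluri-anticanonical section on a smooth model containing $F$. The analytic stalk of $\OO_X(-\ell K_X)$ is generated by algebraic sections. So we may use analytic sections to bound $A_X(F)$ from below.

Let $\omega$ be the standard logarithmic volume form on $T$. Elements of $\Gamma$ preserve it up to sign. Let $D\subset\tilde X$ be the reduced divisor given by the $v_a$. Then $\omega^{-2}$ is an $H$-invariant section of $\OO_{\tilde X}(-2K_{\tilde X})$ with divisor $2D$. The pair $(\tilde X,D)$ is crepant to $Y$ with its toric boundary. So it is log canonical, and its log discrepancies are integers. The divisors of log discrepancy zero are the toric divisors $F_v$, for primitive $v\in\sigma\cap N$.

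\begin{lemma}
\label{le:theta}
Put $C_1:=\max_a|w_a'|$. For each primitive $v=(w,w')\in\sigma\cap N$, there is an $H$-invariant pluri-anticanonical section $s$ on $\tilde X$ with
$$
a(F_v,\tilde X,\Delta_s)\geq\frac{|w'|}{4C_1}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{le:arith}(2), $w'\neq0$. Consider the open cone of forms $m=(\xi,\xi')$ with
$$
\xi\in\Omega^*,\qquad m(v)<-\tfrac12|\xi'||w'|.
$$
It is nonempty: take $\xi'$ opposite to $w'$, and $\xi$ small. Choose an integral form $m_0=(\xi_0,\xi_0')$ in it with $C_1|\xi_0'|\geq2$. Choose an even integer $\ell$ between $C_1|\xi_0'|$ and $2C_1|\xi_0'|$.

By Lemma~\ref{le:decay}, the series
$$
\theta:=\sum_{m\in\Gamma m_0}\chi^m
$$
defines an invariant meromorphic function on $U$, holomorphic on the torus part. Distinct characters do not cancel. So the order of $\theta$ along a toric divisor $F_u$ is the minimum of $m(u)$ over the orbit.

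Every $m=(\xi,\xi')$ in the orbit has $\xi\in\Omega^*$ and $|\xi'|=|\xi_0'|$. Therefore
$$
m(v_a)\geq-|\xi_0'||w_a'|\geq-\ell\qquad\text{for all $a$}.
$$
So $s:=\theta\,\omega^{-\ell}$ has no poles on $\tilde X\setminus\tilde x$, and it is a section of $\OO_{\tilde X}(-\ell K_{\tilde X})$. Finally,
$$
a(F_v,\tilde X,\Delta_s)=-\frac{\ord_{F_v}\theta}{\ell}\geq-\frac{m_0(v)}{\ell}\geq\frac{|w'|}{4C_1}.\qedhere
$$
\end{proof}

\begin{proposition}
\label{prop:bound}
There is $c>0$ such that $A_X(F)\geq c\cdot\ord_F(\mm_x)^{-1/(d-1)}$ for all prime divisors $F$ with center $x$.
\end{proposition}

\begin{proof}
In this proof, $c$ denotes various positive constants independent of $F$. Let $\tilde F$ be a divisor over $\tilde X$ lying above $F$, with ramification index $e\leq|H|$. An invariant section $s$ descends to $X$, and
$$
a(\tilde F,\tilde X,\Delta_s)=e\cdot a(F,X,\Delta_s),\qquad 1\leq\ord_{\tilde F}(\mm_{\tilde x})\leq e\cdot\ord_F(\mm_x).
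$$
So it suffices to find an invariant $s$ with $a(\tilde F,\tilde X,\Delta_s)\geq c\cdot\ord_{\tilde F}(\mm_{\tilde x})^{-1/(d-1)}$.

If $\tilde F$ is not toric, then $s=\omega^{-2}$ gives log discrepancy at least one. Let $\tilde F=F_v$ with $v=(w,w')$. By Lemma~\ref{le:theta}, we only have to bound $|w'|$ from below.

Suppose first that $|w'|\geq\frac\varepsilon2\psi(w)$. Then Lemma~\ref{le:arith}(2) gives $|w'|^d\geq\varepsilon c_0/2$, which is enough.

Otherwise $\rho(v)\geq c\,\psi(w)$, because the rays with $|w'|\leq\frac\varepsilon2\psi(w)$ lie in the interior of $\sigma$ and form a compact set modulo $\Gamma$. Functions in $\mm_{\tilde x}$ vanish along $E$, and a multiple of $E$ dominates the pullback of $E^\flat$. Hence
$$
\ord_{F_v}(\mm_{\tilde x})\geq c\,\rho(v)\geq c\,\psi(w).
$$
Now Lemma~\ref{le:arith}(2) gives $|w'|\geq c\,\psi(w)^{-1/(d-1)}\geq c\cdot\ord_{F_v}(\mm_{\tilde x})^{-1/(d-1)}$.
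\end{proof}

\begin{proposition}
\label{prop:rational}
Let $\mu$ be a resolution of $X$. For $i>0$, the sheaf $R^i\mu_*\OO$ is supported at $x$, with stalk $H^i(\HH^k/\Gamma,\CC)$.
\end{proposition}

\begin{proof}
The section $\omega^{-2}$ defines a log canonical pair. So a general algebraic section of $\OO_{\tilde X}(-2K_{\tilde X})$ does as well~\cite[Thm.~5.4]{dFH}. By~\cite[Thm.~1.4]{KolKov}, $\tilde X$ is Du Bois. For an isolated singularity this means that $(R^if_*\OO_Y)_{\tilde x}\cong H^i(E,\OO_E)$ for $i>0$, see~\cite{Ste}. The strata of $E$ are complete toric varieties, so $H^i(E,\OO_E)$ is the cohomology of the dual complex of $E$.

That complex is the quotient by $\Gamma_0$ of the subcomplex of $\Sigma$ spanned by the interior rays. In each cone of $\Sigma$, the boundary rays span a face of $\sigma$. Hence the subcomplex is a deformation retract of the contractible set of all rays in the interior of $\sigma$. We get $H^i(E,\OO_E)\cong H^i(\Gamma_0,\CC)$, compatibly with $H$.

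The space $Y/H$ has quotient singularities, which are rational. So $R^i\mu_*\OO$ is supported at $x$, and its stalk is
$$
H^i(\Gamma_0,\CC)^H=H^i(\Gamma,\CC)=H^i(\HH^k/\Gamma,\CC).\qedhere
$$
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take a small algebraic representative of the germ $(X,x)$, which exists by Lemma~\ref{le:alg}. Punctured neighbourhoods of $x$ are quotients of the manifolds $Z_t$ by $\Gamma$, and this gives (1). Items (2) and (4) are Propositions~\ref{prop:pi} and~\ref{prop:rational}. For divisors with center $x$, item (3) is Proposition~\ref{prop:bound}. All other divisors have positive log discrepancy, because quotient singularities are klt.
\end{proof}

Let $\Gamma_{12}$ be the group generated by the reflections in the faces of a regular right-angled dodecahedron in $\HH^3$. We use the following result.

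\begin{theorem}[Panov--Petrunin~\cite{PP}]
\label{thm:PP}
For every finitely presented group $G$, there is a subgroup $\Gamma\subset\Gamma_{12}$ of finite index such that the topological space $\HH^3/\Gamma$ has fundamental group $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We check that $\Gamma_{12}$ is admissible for $K=\QQ(\sqrt5)$ and $k=3$. Put $\phi=(1+\sqrt5)/2$. The outer unit normals of two distinct faces have Lorentzian product $0$ if the faces are adjacent, $-\phi^2$ if they are opposite, and $-\phi$ otherwise. So the $\ZZ[\phi]$-module spanned by the twelve normals is preserved by the twelve reflections.

Take the two faces along an edge and the two faces at its ends. Their normals have the Gram matrix
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&-\phi\\-\phi&1\end{pmatrix}.
$$
They form a basis, in which all normals have coordinates in $K$. The module is thus a lattice of full rank in $K^4$. The conjugate of $\phi$ has absolute value less than one, so the conjugate Gram matrix is positive definite.

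Hence $\Gamma_{12}$ is admissible, and so are its subgroups of finite index. Apply Theorem~\ref{thm:lattice} to the subgroup given by Theorem~\ref{thm:PP}. The dimension is $2\cdot4=8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (1), choose a totally real field $K$ of degree $d>1+1/\delta$. Choose $b\in K$ that is positive at the given real place and negative at all others, and put $q=x_1^2+x_2^2-bx_3^2$. This form is anisotropic over $K$, so its integral orthogonal group is a cocompact lattice. Apply Theorem~\ref{thm:lattice} to a torsion free subgroup of finite index that preserves $\HH^2$.

For (2), take $\Gamma=\Gamma_{12}$. The quotient $\HH^3/\Gamma_{12}$ is the dodecahedron, which is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Take a log resolution $Y\to X$ with reduced exceptional divisor $E$. Run a $(K_Y+E)$-minimal model program over $X$ with scaling of an ample divisor. After finitely many steps we reach a model $(X',E')$ on which $K_{X'}+E'$ is a limit of movable divisors over $X$, as in the proof of~\cite[Thm.~3.4]{Birkar}. For a boundary $\Delta$ with strict transform $\Delta'$, we have
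$$
K_{X'}+E'+\Delta'\equiv_X\sum_j a(E_j',X,\Delta)\,E_j'.
$$
The left side has nonnegative degree on very general contracted curves in each $E'_j$. By the negativity lemma~\cite[Le.~3.3]{Birkar}, all coefficients on the right are at most zero. As $X$ is affine, global boundaries compute $A_X$. So $A_X(E_j')\leq0$ for every $j$, which forces $E'=0$. Thus $X'\to X$ is small, and $X'$ is $\QQ$-factorial and klt.

For divisible $\ell$, let $\aa_\ell$ be the base ideal of $|-\ell K_{X'}|$. Then
$$
A_X(F)=A_{X'}(F)-\ord_F(\aa_\bullet).
$$
If $\lct(\aa_\bullet)>1$, then a general member of $|-\ell K_{X'}|$, for large divisible $\ell$, gives a klt boundary on $X$.

Suppose instead that $\lct(\aa_\bullet)\leq1$. By Xu's theorem~\cite[Thm.~1.1]{XuQM}, a finite log canonical threshold of a graded sequence of ideals on a klt variety is computed by a quasi-monomial valuation. So there is a monomial valuation $v_\alpha$ on a log resolution of $X'$, with positive weights $\alpha$, at which the function
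$$
\beta\mapsto A_{X'}(v_\beta)-v_\beta(\aa_\bullet)
$$
is at most zero. This function is convex and homogeneous. It is therefore Lipschitz on a conical neighbourhood of the ray through $\alpha$. By Dirichlet's theorem, there are nonzero integral vectors arbitrarily close to that ray. They give divisors showing that $\inf_FA_X(F)\leq0$, a contradiction.

So $X$ is of klt type, and the fundamental groups are finite by~\cite[Thm.~1]{Braun}.
\end{proof}

\end{document}
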